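# Doors from switches: two-player ARRIVAL is EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ARRIVAL, a token walks through a directed graph whose vertices use their two outgoing edges alternately. A reachability switching game also has vertices controlled by two opposing players. Deciding the winner was known to be PSPACE-hard and in EXPTIME. We prove that it is EXPTIME-complete, even when each player controls only two vertices, each of out-degree two. This closes the gap left by Fearnley, Gairing, Mnich and Savani and proves a conjecture of Ani, Demaine, Hendrickson and Lynch. We deduce EXPTIME-hardness for all the unresolved controlled variants of Webster's stochastic ARRIVAL. For the variant without players, we improve the upper bound from PSPACE to the counting hierarchy.

## 1. Introduction

### The model

An *arena* is a finite directed graph with a start vertex $s$ and two terminal vertices, WIN and LOSE. A token starts at $s$ and moves along edges. Each nonterminal vertex has one of four types.

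- At a *Max* vertex or a *Min* vertex, that player chooses a successor.
- At a *random* vertex, the successor is drawn from a given rational distribution.
- A *switch* has an explicit list $(u_0,\dots,u_{k-1})$ of successors, with repetitions allowed. Departure number $j=0,1,\dots$ goes to $u_{j\bmod k}$.

Max wins if the token reaches WIN, and Min wins otherwise. Both players see the whole history. We write $\mathrm{val}$ for the probability that Max wins under optimal play. A *configuration* consists of the token's vertex and the positions of all switches.

An arena is *binary* if all switch lists have length two, all other nonterminal vertices have two successors, and all random vertices are fair coins. An arena without random vertices is a *reachability switching game*.

### Previous results

ARRIVAL, the case with only switches, was introduced by Dohrau et al. [4]. Fan and Kim [5] recently gave a polynomial-time algorithm for it.

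Fearnley, Gairing, Mnich and Savani [6] introduced the games in 2017. They proved that the problem with Max alone is NP-complete, and that the two-player problem is PSPACE-hard and in EXPTIME.

Ani, Demaine, Hendrickson and Lynch [2] proved PSPACE-hardness with binary switches, which they call toggle switches. They conjectured EXPTIME-hardness for every unbounded output-disjoint deterministic 2-state input/output gadget. This class includes the toggle switch.

Webster [13] added random vertices and studied the questions $\mathrm{val}>0$, $\mathrm{val}=1$ and $\mathrm{val}>\theta$, for a given rational $\theta\in(0,1)$. The cases he left unresolved appear in the table below.

### New results

**Theorem 1.** Deciding the winner of a reachability switching game is EXPTIME-complete. This holds even for binary arenas with two Max vertices and two Min vertices in which every play terminates.

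Thus four controlled vertices turn a polynomial-time problem into one that provably has no polynomial-time algorithm. The conjecture of [2] follows (Corollary 9).

**Theorem 2.** The following questions are EXPTIME-complete, even for binary arenas:

- $\mathrm{val}=1$ and $\mathrm{val}>1/2$, for arenas without Min vertices;
- $\mathrm{val}>0$ and $\mathrm{val}>1/2$, for arenas without Max vertices.

**Theorem 3.** For arenas with only switches and random vertices, deciding $\mathrm{val}>\theta$ is in the counting hierarchy CH.

| Vertices besides switches | Question | Previously [6, 13] | This paper |
|---|---|---|---|
| Max, Min | Does Max win? | PSPACE-hard, in EXPTIME | EXPTIME-complete |
| random, Max | $=1$; $>\theta$ | PSPACE-hard, in EXPTIME | EXPTIME-complete |
| random, Min | $>0$; $>\theta$ | PSPACE-hard, in EXPTIME | EXPTIME-complete |
| all three | $>0$; $=1$ | PSPACE-hard, in EXPTIME | EXPTIME-complete |
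| all three | $>\theta$ | PSPACE-hard, in NEXPTIME ∩ coNEXPTIME | EXPTIME-complete (upper bound uses [9]) |
| random | $>\theta$ | PP-hard, in PSPACE | in CH |

The last row is not a completeness result. It does show that this problem is not PSPACE-hard unless PSPACE = CH.

### The idea

We adapt the idea of Viglietta's proof that Lemmings is PSPACE-complete [12]. That proof builds a *door*, a reusable bit that can be changed and that can be traversed only when open. The door is operated by two actions that undo each other, building and bashing, each available in exponential supply. Misusing it kills the lemming.

A switch is a poor door. It cannot be read without being changed, and the token leaves it with no record of where it came from. Nor can we make its "wrong" exit fatal, because repeated use takes both exits.

We therefore detect misuse globally. The two exits of every memory switch draw on two shared, exponentially large supplies. In honest play, consumption of the first supply never leads consumption of the second by more than four. Crossing a closed door, or interleaving two operations, makes the lead five. Min can then run both supplies down at the same rate, and the one that empties first decides the game.

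Theorem 3 builds on the other tool of [12], which is to describe an exponentially long walk by its edge multiplicities.

## 2. Preliminaries

The following gadgets are standard; see [4, 6, 13]. We can give a switch any initial position by rotating its list.

**Lemma 4.**

(a) Given $N\ge1$ in binary, one can construct in polynomial time an *$N$-timer*. This is an acyclic network of binary switches with one entrance and two exits, *continue* and *expire*. The first $N-1$ visits leave by *continue*, and the $N$th leaves by *expire*.

(b) A switch with a list of length $k\ge2$ can be replaced by $O(k)$ binary switches that produce the same sequence of departures.

*Proof.* (a) Take the least $r\ge1$ with $2^r\ge N$. For $0\le i<r$, switch $i$ leads to *continue* in position 0 and to switch $i+1$ in position 1. Here "switch $r$" means *expire*. Read the positions as a binary number, initially $2^r-N$. Each visit increments this number, and leaves by *expire* exactly on overflow.

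(b) Take a complete binary tree of switches with $2^r$ exits, where $r=\lceil\log_2k\rceil$. Visit $j$ to the root follows the path given by the $r$ low bits of $j$, least significant first. So the exits are used cyclically. Connect the first $k$ exits in this order to $u_0,\dots,u_{k-1}$, and the remaining exits to the root. ∎

A *circuit game* is given by an integer $T\ge1$ in binary and a circuit of two-input NAND gates. The circuit has inputs $q_1,\dots,q_m,a,b$ and outputs $q'_1,\dots,q'_m,\mathit{ok}$. Initially $q=0^m$. In each of $T$ stages, Min chooses $b$ and then Max chooses $a$. If $\mathit{ok}=0$, Max loses. Otherwise $q$ is replaced by $q'$. Max wins if she survives all $T$ stages.

**Lemma 5.** Deciding the winner of a circuit game is EXPTIME-hard.

*Proof.* Every EXPTIME language is decided by an alternating polynomial-space machine [3]. We may assume that nonhalting configurations have two successors, and that all branches halt in fewer than $T=2^{\mathrm{poly}}$ steps.

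Let $q$ encode the machine's configuration, XORed with the initial one. The circuit performs one step, using $a$ at existential configurations and $b$ at universal ones. It leaves halting configurations unchanged, and sets $\mathit{ok}=0$ exactly when $q$ encodes a rejecting one. Max wins exactly when the machine accepts. ∎

Sections 3–5 reduce circuit games to door games, then to budget games, and finally to switching games. All the games constructed are finite and have perfect information, so one player has a winning strategy.

## 3. A door game with three programs

A *door game* has a set of doors, each initially open or closed, and a distinguished door $c$. It uses the following instructions.

- **TRAVERSE$(v)$.** Max loses if door $v$ is closed.
- **FLIP$(v_0,\dots,v_{k-1})$.** Execution number $j=0,1,\dots$ changes the state of door $v_{j\bmod k}$.
- **CHOOSE.** Min sets the state of $c$ as he wishes.
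- **WIN-AT$(N)$** and **LOSE-AT$(N)$**, with $N$ in binary. The first $N-1$ executions do nothing. At the $N$th, Max wins or loses, respectively.

Each occurrence of an instruction has its own execution count. A *block* is a sequence of instructions, and a *program* is a cyclic list of blocks.

The game has three programs. Each contains a WIN-AT or LOSE-AT instruction, and CHOOSE occurs once in total. In each move, Max selects a program, and its next block is executed without interruption.

**Lemma 6.** Deciding the winner of a door game is EXPTIME-hard.

*Proof.* We reduce from a circuit game. The programs are called $X$, $Y$ and $Z$. Programs $X$ and $Y$ have one block each. Let $x$ and $y$ be the numbers of times they have been executed. We store data in residues of $x$ and $y$, a device going back to Stockmeyer and Meyer [10].

*Encoding.* Give each circuit node $g$, whether input or gate, its own prime $p_g\ge5$ of polynomial magnitude. Let $M$ be the product of these primes. For an integer $z$, let $\lambda_g(z)$ and $\rho_g(z)$ be the two low bits of $z\bmod p_g$. By the Chinese remainder theorem:

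> (∗) Every assignment to all the bits $\lambda_g,\rho_g$ occurs in every interval of $M$ consecutive integers.

Put $w_g(x)=\lambda_g(x)$ if $g$ is an input, and $w_g(x)=\mathrm{NAND}(\lambda_g(x),\rho_g(x))$ if $g$ is a gate. The number $y$ encodes the state
$$q(y)=(\lambda_{q_1}(y),\dots,\lambda_{q_m}(y)).$$
In particular, $q(0)=0^m$.

Let $E_1$ consist of the following equations:

- $\lambda_g(x)=w_{g'}(x)$ and $\rho_g(x)=w_{g''}(x)$, for each gate $g$ with arguments $g',g''$;
- $w_{q_i}(x)=\lambda_{q_i}(y)$, for each $i$;
- $w_{\mathit{ok}}(x)=1$.

These say that $x$ describes a correct evaluation of the circuit on input $(q(y),w_a(x),w_b(x))$, with $\mathit{ok}=1$.

Let $E_2$ consist of the equations $\lambda_{q_i}(y)=w_{q'_i}(x)$. These say that $y$ encodes the output state described by $x$.

*Doors for equations.* Each equation gets a door, initially open exactly when the equation holds at $x=y=0$. We also create a dummy door, which is never traversed.

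For a door $v$ and a Boolean function $\varphi$ of period $p$, define
$$\mathrm{TRACK}(\varphi,v)=\mathrm{FLIP}(v_0,\dots,v_{p-1}),$$
where $v_j=v$ if $\varphi(j)\ne\varphi(j+1)$, and $v_j$ is the dummy door otherwise.

Each nonconstant side of an equation has the form $\varphi(x)$ or $\varphi(y)$, where $\varphi$ has period $p_g$ for some $g$. For each such side, put TRACK$(\varphi,v)$ into $X$ or $Y$, respectively, where $v$ is the door of the equation. The door then flips once for each side that changes. Hence, between blocks, it is open exactly when its equation holds.

Also put TRACK$(w_b,c)$ into $X$, and let $c$ start open. Between blocks, define the bit $\beta$ by the rule that $c$ is open if and only if $\beta=w_b(x)$. Executing $X$ or $Y$ preserves $\beta$. CHOOSE lets Min set $\beta$ freely.

*The programs.* Add two initially closed doors $e_X$ and $e_Y$. Program $Z$ cycles through three blocks $Z_1,Z_2,Z_3$.

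| Block | Instructions, in order |
|---|---|
| $X$ | TRAVERSE$(e_X)$; its TRACK instructions; LOSE-AT$(TM)$ |
| $Y$ | TRAVERSE$(e_Y)$; its TRACK instructions; LOSE-AT$(TM)$ |
| $Z_1$ | CHOOSE; FLIP$(e_X)$ |
| $Z_2$ | FLIP$(e_X)$; TRAVERSE$(c)$; TRAVERSE every door of $E_1$; FLIP$(e_Y)$ |
| $Z_3$ | FLIP$(e_Y)$; TRAVERSE every door of $E_2$; WIN-AT$(T)$ |

This construction takes polynomial time.

*Correctness.* To avoid losing at $e_X$ or $e_Y$, Max must execute blocks in stages of the form
$$Z_1\,X^*\,Z_2\,Y^*\,Z_3.$$
Consider a stage that begins with $q(y)=q$, and in which Min sets $\beta=b$. Max passes $Z_2$ exactly when $x$ describes a correct evaluation on $(q,a,b)$ with $\mathit{ok}=1$, for some bit $a$. She then passes $Z_3$ exactly when $q(y)$ has become the resulting state $q'$. So each completed stage is a stage of the circuit game that Max survives.

If Min wins the circuit game, he copies his strategy. Max then cannot complete $T$ stages, and she loses.

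If Max wins the circuit game, she copies her strategy. By (∗), she needs at most $M-1$ executions of each of $X$ and $Y$ per stage. Since $T(M-1)<TM$, neither LOSE-AT instruction fires, and she wins in stage $T$. ∎

## 4. Building doors under a budget

A *budget game* is played on an acyclic network of switches and player vertices. The network has an entrance $o$ and four exits: $\oplus$, $\ominus$, WIN and LOSE.

In each *round*, the token travels from $o$ to an exit. Switches keep their positions between rounds, and reaching WIN or LOSE ends the game. The *load* is
$$h=\#\{\text{rounds ending at }\oplus\}-\#\{\text{rounds ending at }\ominus\}.$$
There is one additional rule: **Max loses as soon as the load reaches 5.** Section 5 will enforce this rule with ordinary vertices.

**Lemma 7.** From a door game one can compute in polynomial time a budget game with the same winner, and an integer $K$, in binary, such that every play has at most $K$ rounds. The network has two Max vertices and one Min vertex, each with two successors.

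*Proof.* We first describe the network and then compare the games.

*Doors.* A *lamp* is a binary switch with successors $\oplus$ and $\ominus$. It is *lit* if its next departure goes to $\ominus$. So visiting an unlit lamp lights it and raises the load by one. Visiting a lit lamp extinguishes it and lowers the load by one.

A door $v$ is represented by two lamps, $v$ and $\bar v$, of which exactly one is lit. Lamp $v$ is lit when the door is open.

*Instructions.* Each instruction becomes a word whose letters are vertices or exits. Executing a letter means sending the token there, which takes one round. The last column below gives the load after each letter, relative to its value before the word.

| Instruction | Word | Auxiliary vertices | Relative loads |
|---|---|---|---|
| TRAVERSE$(v)$ | $\oplus,v,v,\ominus$ | none | open: $1,0,1,0$; closed: $1,2,\dots$ |
| FLIP$(v_0,\dots,v_{k-1})$ | $f,f$ | a new switch $f$ with list $(v_0,\bar v_0,\dots,v_{k-1},\bar v_{k-1})$ | $\pm1,0$ |
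| CHOOSE | $c,\mu$ | a Min vertex $\mu$ with successors $c,\bar c$ | $\pm1,0$ |
| WIN-AT$(N)$ or LOSE-AT$(N)$ | $\tau,\oplus$ | a new $N$-timer $\tau$ that continues to $\ominus$ and expires to WIN or LOSE, respectively | $-1,0$, unless it expires |

Suppose a word is executed while nothing else touches the lamps.

- TRAVERSE visits lamp $v$ twice, which restores it. The relative load reaches 2 exactly when the door is closed.
- FLIP visits both lamps of the appropriate door. This flips the door and produces one $\oplus$ and one $\ominus$.
- The first letter of CHOOSE leaves $c$ and $\bar c$ in the same state. Either choice at $\mu$ cancels the change in load and leaves exactly one of them lit. Min decides which.
- The timer words behave as required by Lemma 4(a).

This verifies the table and the effect of each word on the doors.

*Programs.* A block with instruction words $W_1,\dots,W_r$ becomes the word
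$$\oplus\,\oplus\,\oplus\;\;W_1\cdots W_r\;\;\ominus\,\ominus\,\ominus.$$
Call its three parts the prefix, the body and the suffix. A program becomes a single switch, whose list is the concatenation of its block words.

The entrance $o$ is a Max vertex. It leads to the first program switch and to another Max vertex $o'$, which leads to the other two program switches. Thus in each round Max advances one program by one letter. The network is acyclic.

Let $\Lambda$ be the greatest length of a program list, and $N^*$ the greatest timer parameter. Every program contains a timer, so the game ends by the time any program has been advanced $\Lambda N^*$ times. We take $K=3\Lambda N^*$.

*Suppose Max wins the door game.* She follows her strategy, executing each block word without interruption. The load is 0 between blocks and 3 between the instruction words of a block. She never traverses a closed door, so the load never exceeds 4. She reaches WIN.

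*Suppose Min wins the door game.* We must allow Max to interleave the programs arbitrarily.

Call a program *active* if it has completed the prefix of its current block but has executed no letter of the suffix. Only active programs can touch lamps, timers, FLIP switches or $\mu$. The *contribution* of a program is the total change in load over the rounds in which it was selected. The load is the sum of the three contributions.

As long as no two programs have been active at the same time, bodies are executed one after another without interference. The table therefore applies, and gives three facts:

1. An inactive program contributes 0, 1 or 2.
2. An active program contributes at least 2.
3. In a TRAVERSE of a closed door, the active program contributes 5 after the second letter. So Max loses no later than that round.

A program contributes exactly 3 at the moment it becomes active. If another program is active at that moment, the load is at least $3+2=5$, and Max loses.

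Hence, until the game ends, at most one program is active at a time. The bodies, in order of activation, execute an initial segment of a play of the door game. Min follows his winning strategy for that play at $\mu$. Then no WIN-AT timer expires, so the token never reaches WIN. ∎

## 5. Enforcing the budget

**Lemma 8.** Suppose we are given a budget game and an integer $K$, in binary, such that every play has at most $K$ rounds. Then one can compute in polynomial time a reachability switching game with the same winner, in which every play terminates. The construction adds only switches and one Min vertex with two successors.

*Proof.* Put $N=K+1$ and add the following components.

- An $(N+4)$-timer $U$, which expires to LOSE. All edges to $\oplus$ now enter $U$.
- An $N$-timer $D$, which expires to WIN. All edges to $\ominus$ now enter $D$.
- A switch $z$ with list $(D,U)$.
- A Min vertex $\eta$ with successors $o$ and $z$.

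The start vertex is $\eta$, and both timers continue to $\eta$.

At $\eta$, Min either starts a round of the budget game or moves to $z$. Call the latter an *audit*. Audits do not affect the original network.

Let $u$ and $d$ count the entries to $U$ and $D$. Every trip from $\eta$ back to $\eta$ increases $u+d$, so every play terminates.

Let $h$ be the load of the budget-game rounds played so far. Audits enter $D$ and $U$ alternately, starting with $D$. Therefore, after each entry to one of these timers,
$$h-1\ \le\ u-d\ \le\ h. \tag{1}$$

*Suppose Max wins the budget game.* She follows her strategy and ignores audits. Then $h\le4$ always, and no round exits the network at LOSE. If $U$ expired, we would have $u=N+4$, and (1) would give $d\ge N$. But then $D$ would have expired earlier and ended the game. So the play never reaches LOSE, and it ends at WIN.

*Suppose Min wins the budget game.* He first follows his strategy without auditing. This lasts at most $K<N$ rounds, so $D$ does not expire. Either the token reaches LOSE, or it returns to $\eta$ with $h=5$.

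In the second case, Min audits from then on. Now $h$ stays at 5, so (1) gives $u-d\ge4$. If $D$ expired, we would have $d=N$ and hence $u\ge N+4$. But then $U$ would have expired earlier. So the play ends at LOSE. ∎

**Proof of Theorem 1.** For membership in EXPTIME, solve the ordinary reachability game on the exponentially many configurations, as in [6].

For hardness, compose Lemmas 5–8 and then apply Lemma 4(b) to the long switch lists. The last step preserves the winner and termination. Max controls only $o$ and $o'$, and Min controls only $\mu$ and $\eta$. ∎

In the *two-player shared-robot motion planning* problem of [2], one robot moves through a network of copies of a fixed gadget. Each branching point belongs to one of the players, and one player tries to bring the robot to a goal.

**Corollary 9 (the conjecture of [2]).** This problem is EXPTIME-complete for every unbounded output-disjoint deterministic 2-state input/output gadget.

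*Proof.* We use three results of [2]:

- The problem is in EXPTIME.
- The only such gadget with a single nontrivial input is the toggle switch.
- Every such gadget with several nontrivial inputs simulates every deterministic input/output gadget, by a network involving no choices.

The toggle switch is our binary switch, so Theorem 1 gives hardness for it. For any other gadget in the class, replace each toggle switch by its constant-size simulation. This does not change the options of either player. ∎

## 6. Stochastic arenas with players

**Proof of Theorem 2.** The upper bounds are known [13]. The configurations form a Markov decision process of exponential size, which can be solved by linear programming.

For hardness, take a game $G$ from Theorem 1, with $n$ vertices. No configuration can repeat in a play, since otherwise there would be an infinite play. So plays have at most $L=n2^n$ moves.

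Let $G_1$ be obtained by replacing Min's vertices with fair coins, and $G_2$ by replacing Max's vertices with fair coins. Fix any strategy of the replaced player. Whatever the remaining player does, the coins follow that strategy throughout with probability at least $2^{-L}$. Consequently:

- If Max wins $G$, then $\mathrm{val}(G_1)=1$ and $\mathrm{val}(G_2)\ge2^{-L}$.
- If Min wins $G$, then $\mathrm{val}(G_1)\le1-2^{-L}$ and $\mathrm{val}(G_2)=0$.

This proves hardness of the two qualitative questions.

For the threshold question without Max, add a new start coin that leads to WIN or to the start of $G_2$. The value exceeds $1/2$ exactly when Max wins $G$.

For the threshold question without Min, create a coin $r$ that leads to LOSE or to an $(L+1)$-timer. The timer continues to $r$ and expires to WIN. This gadget has polynomial size and reaches WIN with probability $2^{-L-1}$. Add a new start coin that leads to $r$ or to the start of $G_1$. The value is
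$$\tfrac12\bigl(\mathrm{val}(G_1)+2^{-L-1}\bigr),$$
which exceeds $1/2$ exactly when Max wins $G$. ∎

It follows that all three questions are EXPTIME-hard when every vertex type is allowed. The two qualitative questions are then in EXPTIME by [13].

For the threshold question we use the main theorem of the recent preprint [9]. It concerns turn-based stochastic mean-payoff games with integer rewards and rational probabilities, where the payoff is the expected lower limit of the average reward. It states that the vertices of nonnegative value can be computed in deterministic time $2^{O(\log^2 I)}$, where $I$ is the binary input length. Nothing else in this paper depends on [9].

Write $\theta=\theta_1/\theta_2$ with positive integers $\theta_1,\theta_2$. Expand the arena into its configurations and make the terminals absorbing. Give reward $\theta_1-\theta_2$ for each step at WIN and $\theta_1$ for every other step, and let Min maximize the mean payoff. The value of this game is $\theta_1-\theta_2\,\mathrm{val}$, which is negative exactly when $\mathrm{val}>\theta$. Since $I=2^{\mathrm{poly}}$, the algorithm takes exponential time. This gives the fifth row of the table.

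## 7. Stochastic arenas without players

We now prove Theorem 3. Recall that CH is the union of the classes $\mathrm C_0=\mathrm P$ and $\mathrm C_{i+1}=\mathrm{PP}^{\mathrm C_i}$.

Delete edges of probability zero, and merge into LOSE all vertices with no path to WIN. This preserves the value. We may assume that $s$ is still nonterminal.

Let $n$ be the number of nonterminal vertices. Write $P(v,w)$ for the probabilities at random vertices. Choose an integer $Q\ge2$ of polynomial bit length that is a common denominator of these probabilities and is at least the length of every switch list. There are at most $S=nQ^n$ nonterminal configurations. As before, $\theta=\theta_1/\theta_2$.

### Truncating the walk

Let $p_L$ be the probability of reaching WIN within $L$ moves. Estimates like those in the next proof appear in [13].

**Lemma 10.** One can compute in polynomial time an integer $L$, in binary, such that $\mathrm{val}>\theta$ if and only if $p_L>\theta$.

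*Proof.* Start from any configuration and fix a finite time horizon. Let $\alpha_v$ be the expected number of departures from $v$ within it, with $\alpha_{\mathrm{WIN}}=0$.

An edge $(v,w)$ is used at least $\alpha_v/Q-1$ times in expectation, whether $v$ is random or a switch. Arrivals at $w$ exceed departures from $w$ by at most one. Hence $\alpha_v\le Q(\alpha_w+2)$, and so
$$\alpha_v+2\le2Q(\alpha_w+2).$$
Following a path of length at most $n$ to WIN gives $\alpha_v\le2(2Q)^n$.

The expected termination time from any configuration is therefore at most $H=2n(2Q)^n$. Applying Markov's inequality to $j$ successive intervals of length $2H$ gives
$$0\le\mathrm{val}-p_{2Hj}\le2^{-j}.$$

Let $A$ be the transition matrix on nonterminal configurations. The winning probabilities solve a linear system with nonsingular integer matrix $Q(I-A)$ and an integer right-hand side. Each row of this matrix has $\ell_1$-norm at most $2Q$. By Cramer's rule and Hadamard's inequality, $\mathrm{val}$ has denominator at most $(2Q)^S$. So $\mathrm{val}>\theta$ implies
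$$\mathrm{val}-\theta\ge\frac1{\theta_2(2Q)^S}.$$
Take $j=\theta_2+2QS$, so that $2^j>\theta_2(2Q)^S$, and put $L=2Hj$. ∎

### Counting walks by edge multiplicities

There may be doubly exponentially many walks of length at most $L$. We group them into singly exponentially many classes. The tool is the classical last-exit argument behind the BEST theorem [11], used for deterministic ARRIVAL in [7].

Suppose each nonterminal vertex $v$ is given a finite word $\sigma_v$ of successors other than LOSE. Let $x(v,w)$ count the occurrences of $w$ in $\sigma_v$, and put $x(v)=|\sigma_v|$. If $x(v)>0$, let $\ell(v)$ be the last letter of $\sigma_v$.

**Lemma 11.** The words $\sigma_v$ are the departure sequences of a walk from $s$ to WIN in the underlying graph if and only if both of the following hold.

1. $x(v)=\sum_u x(u,v)+[v=s]$ for every nonterminal $v$, and $\sum_u x(u,\mathrm{WIN})=1$.
2. From every $v$ with $x(v)>0$, iterating $\ell$ leads to WIN.

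The walk is then unique.

*Proof.* Any such walk satisfies condition 1. If $\ell(v)$ is nonterminal, the last departure from $\ell(v)$ is later than the last departure from $v$. This gives condition 2.

Conversely, start at $s$ and always follow the first unused letter at the current vertex. This is the only candidate walk. By condition 1 it cannot get stuck at a nonterminal vertex, so it reaches WIN.

The unused letters, viewed as edges, then have equal in-degree and out-degree at every vertex, and none enters WIN. Suppose $v$ has an unused letter. Then its last letter is unused, so $\ell(v)\ne\mathrm{WIN}$ and $\ell(v)$ also has an unused letter. Iterating contradicts condition 2. ∎

Call a pair $(x,\ell)$ of nonnegative edge counts and last exits a *valid profile* if:

- $\sum_v x(v)\le L$, and all edges into LOSE have count zero;
- $\ell(v)$ is defined exactly when $x(v)>0$, and then $x(v,\ell(v))\ge1$;
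- conditions 1 and 2 hold;
- at every switch $v$, the counts and the last exit agree with the first $x(v)$ terms of its periodic departure sequence.

A profile has polynomially many bits, and validity can be checked in polynomial time.

A valid profile determines the word at each switch. At a random vertex with $x(v)>0$, it allows exactly
$$\frac{x(v,\ell(v))\,(x(v)-1)!}{\prod_w x(v,w)!}$$
words. By Lemma 11, each combination of these words gives one winning play of length at most $L$, and every such play arises once. Therefore
$$
p_L=\sum_{(x,\ell)\ \mathrm{valid}}\ \ \prod_{\substack{v\ \mathrm{random}\\ x(v)>0}}
\left(x(v,\ell(v))\prod_{i=1}^{x(v)-1}i\ \prod_w\prod_{i=1}^{x(v,w)}\frac{P(v,w)}{i}\right). \tag{2}
$$

### Evaluating the sum

**Proof of Theorem 3.** Each summand in (2) is a product of at most $2L$ rationals of polynomial bit length.

Fix a unique encoding of profiles by bit strings of one polynomial length. Form an array with $2L$ columns and a row for every string of that length. The row of a valid profile lists its factors, padded with ones. Every other row is zero. Each entry $a_{ij}/b_{ij}$, with $b_{ij}>0$, is computable in polynomial time from the instance and the binary indices $i,j$.

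Put $A_i=\prod_j a_{ij}$ and $B_i=\prod_j b_{ij}$. By Lemma 10 and (2), $\mathrm{val}>\theta$ if and only if
$$\theta_2\sum_i A_i\prod_{k\ne i}B_k\ >\ \theta_1\prod_kB_k. \tag{3}$$

Iterated addition, iterated multiplication and comparison of binary integers are in DLOGTIME-uniform $\mathrm{TC}^0$ [8]. So (3) is decided by a uniform constant-depth majority circuit whose size is polynomial in the size of the array.

We finish with the standard scaling argument, as in [1]. In terms of the original input, the gates of this circuit have names of polynomial length. Its wiring and its input bits are computable in polynomial time. The value of a majority gate is thus a PP predicate with an oracle for the values of earlier gates. By induction, gate values at depth $i$ are decidable in $\mathrm C_i$. The depth is an absolute constant, so the problem lies in CH. ∎
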